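# Chain Reaction of Transverse Excitations and the Lifetime of the One-Dimensional Regime

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine how long a dephased quantum Newton's cradle remains one-dimensional (1D) when no pair of atoms has enough energy to excite a transverse mode. We use the three-level kinetic equation built on the collision rules of Li et al. and prove that transverse excitations multiply, however far below threshold the gas is prepared. An excited fraction $\varepsilon$ and a heating rate $\Gamma$ change the longitudinal distribution by a finite amount within a time $C/(\varepsilon+\sqrt\Gamma)$. The heat absorbed in this time vanishes as $\Gamma\to0$. When the collision energies are below half of the threshold, we prove a matching lower bound and obtain the explosive growth curve up to constant factors. Without heating, every nonzero seed brings the gas to the family of thermal states.**

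## 1 Introduction

Two identical atoms that collide in 1D can only keep or swap their momenta. This constraint underlies the integrability of the 1D Bose gas [1] and the long life of the quantum Newton's cradle [2]. In a waveguide of transverse frequency $\omega_\perp$ it is lifted at the collision energy $2\hbar\omega_\perp$, where transverse levels become accessible [3].

Li et al. [4] studied a cradle prepared almost entirely below this threshold. After dephasing (Stage I), the gas relaxed towards a Gaussian momentum distribution at an accelerating rate (Stage II). They conjectured that a small population of transversely excited atoms is responsible, and supported this with a molecular dynamics simulation.

Riou et al. [5] had earlier modelled how lattice heating reaches the longitudinal motion through collisions. Møller et al. [6] added a three-level collision integral to generalized hydrodynamics. In their numerical solutions, atoms collect in the first excited level, and a tube with few fast atoms relaxes slowly under external heating. Later work treated Pauli blocking of these collisions in degenerate gases [7] and a phenomenological collision integral at high energy [8]. To our knowledge, no earlier work gives a law for the onset time or decides whether an arbitrarily small seed suffices.

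Here we answer both questions within kinetic theory. Decaying quanta produce fast atoms, and these create more quanta than were spent. The mechanism resembles quadratic branching in chemical chain reactions [9]. Our proof uses two ideas from the theory of finite reaction networks: sorting small populations by size [10], and constructing a function that increases near a boundary equilibrium (see, e.g., [11]). Those results do not cover our problem, which has a continuum of species and an infinite-dimensional family of such equilibria.

Sec. 2 defines the model and Sec. 3 states the results. Sec. 4 proves that the excitations multiply, Sec. 5 derives the onset time, and Sec. 6 treats long times. Sec. 7 discusses experiments and Sec. 8 concludes. Technical steps are in the appendices.

## 2 Kinetic setup

### 2.1 Collisions in the trap

We consider $N\gg1$ non-degenerate atoms in a harmonic trap of longitudinal frequency $\omega_\parallel$.

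**Units.** Let $k^{\rm th}=\sqrt{2m\omega_\perp/\hbar}$. An atom has a transverse level $n\in\{0,1,2\}$ and a phase-space position $z=(m\omega_\parallel x/\hbar,\,k)/k^{\rm th}\in\mathbb R^2$. In the frame rotating at $\omega_\parallel$, $z$ is constant between collisions. We call $|z|$ the amplitude. The energy is $|z|^2+n$ in units of $\hbar\omega_\perp$.

Two atoms at $Z\pm r$ meet twice per period, with relative momentum $q=|r|$. We measure time in units of $\pi/(N\omega_\parallel)$, so that rates equal probabilities per collision.

**Processes.** We take the following processes from Ref. [4], keeping three levels as in Ref. [6]. Collisions preserve $Z$ and the direction of $r$.

- *Exchange.* Two atoms swap levels at rate $\chi(q)$.
- *Excitation.* Two level-0 atoms with $q>1$ react at rate $u(q)$, and $q$ becomes $\sqrt{q^2-1}$. The new levels are $(1,1)$, $(2,0)$ or $(0,2)$, with probabilities $\frac12,\frac14,\frac14$.
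- *De-excitation.* Pairs $(1,1)$ and $(2,0)$ return to $(0,0)$ at rates $d_1(q)$ and $d_2(q)$, and $q$ becomes $q'=\sqrt{q^2+1}$.
- *Heating.* Level 0 goes to level 1 at rate $\Gamma$, at fixed $z$.

**Rates.** We assume that $\chi,u,d_1,d_2$ are continuous and at most 1, that $d_i(0)=0$, and that for every $\zeta>0$

$$
\chi\ge\chi_0>0,\qquad \inf_{q\ge1+\zeta}u>0,\qquad \inf_{q\ge\zeta}d_i>0. \tag{1}
$$

Ref. [4] uses $u(q')=P$, $d_1=P/4$ and $d_2=P/6$, with

$$
P(q)=\frac{2qq'\alpha^2}{q^2q'^2+\alpha^2(q+q')^2},\qquad \chi(q)=\frac{\alpha^2}{2(q^2+\alpha^2)}, \tag{2}
$$

where $\alpha$ measures the 1D coupling. These satisfy our assumptions once $P$ and $\chi$ are held constant beyond an arbitrarily large $q$.

**Kinetic equation.** Assuming molecular chaos, the densities $f_n(z)$, of total mass 1, obey

$$
\frac{d}{dt}\sum_n\int\varphi_nf_n=\Gamma\int(\varphi_1-\varphi_0)f_0+\frac12\sum_{n,m}\iint f_n(z)f_m(\tilde z)\sum_{\rm outcomes}(\text{rate})\,\Delta\varphi . \tag{3}
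$$

Here $\Delta\varphi$ is the change of the test function summed over the two atoms. All our theorems concern Eq. (3).

The collision term is a bounded quadratic map on $L^1$, and the flow preserves positivity and mass. Solutions are therefore unique and global. A collision moves an atom by at most 1, so the energy stays finite.

### 2.2 Frozen states and observables

We consider dephased, that is rotation-invariant, solutions. Write

$$
F=f_0+f_1+f_2,\qquad \nu=\int f_1,\qquad y=\int f_2,
$$

and let $\|\cdot\|$ be the $L^1$ norm. Let $J$, $J_1$ and $J_2$ be the fluxes (events per atom and unit time) of excitations, $(1,1)$ de-excitations and $(2,0)$ de-excitations. Then

$$
\dot\nu=\Gamma(1-\nu-y)+J-2J_1,\qquad \dot y=\tfrac12J-J_2,\qquad 2J_1\le\nu^2,\quad J_2\le y. \tag{4}
$$

A *frozen state* is $(\Phi,0,0)$, where $\Phi$ is a rotation-invariant probability density whose support has outer radius $s\le1$. The number $s^2$ is the largest collision energy divided by the threshold. Every frozen state is stationary at $\Gamma=0$. We start from

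$$
(f_0,f_1,f_2)=\big((1-\varepsilon)\Phi,\ \varepsilon\Phi,\ 0\big) \tag{5}
$$

and denote by $t_\delta$ the first time at which $\nu=\delta$.

## 3 Basic results: explosive onset and thermalization

Positive constants $c,C$ may change from line to line. They depend on $\Phi$ and the collision rates, but not on $\varepsilon$, $\Gamma$, $\delta$ or $t$.

**Theorem 1 (onset).** *For every frozen state there is $\delta_*>0$ such that the following holds whenever $0<\varepsilon+\sqrt\Gamma<\delta\le\delta_*$.*

*(a) The time $t_\delta$ is finite, and for $0\le t\le t_\delta$,*

$$
\nu(t)+\sqrt\Gamma\le\frac{C}{t_\delta-t+1/\delta},\qquad
\frac{\nu(t)-\varepsilon-\Gamma t}{s^2}\le\|F(t)-\Phi\|\le C\nu(t). \tag{6}
$$

*In particular, $t_\delta\le C/(\varepsilon+\sqrt\Gamma)$.*

*(b) If $s^2<1/2$, then also*

$$
\nu(t)+\sqrt\Gamma\ge\frac{c}{t_\delta-t+1/\delta},\qquad
t_\delta\ge\int_\varepsilon^\delta\frac{dx}{\Gamma+\kappa x^2},\qquad \kappa=\frac{3s^2\sup d_1}{1-2s^2}. \tag{7}
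$$

For $s^2<1/2$, fixed $\delta$ and $\varepsilon,\Gamma\to0$, the lifetime of the 1D regime is therefore

$$
\boxed{\,t_\delta\asymp\frac1{\varepsilon+\sqrt\Gamma}\,} \tag{8}
$$

where $\asymp$ means equality up to constant factors. For comparison, quanta that were only recycled would de-excite at a rate of order $(\varepsilon+\Gamma t)^2$. That would give the much longer times $\varepsilon^{-2}$ or $\Gamma^{-2/3}$.

Two consequences hold for every $s\le1$.

- **Heating acts as a trigger.** The absorbed heat is at most $\Gamma t_\delta\le C\sqrt\Gamma$. The transverse energy at $t_\delta$ thus comes almost entirely from the longitudinal motion.
- **The onset is abrupt.** The rise of $\nu$ from $\delta'$ to $\delta$ takes at most a time $C/\delta'$, however long the preceding wait.

For the second result we assume detailed balance,

$$
d_1(q)=\frac{u(q')}{2w_1^2},\qquad d_2(q)=\frac{u(q')}{4w_2}, \tag{9}
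$$

with positive weights $w_n$ and $w_0=1$. The rates (2) have this form, with $w_1=\sqrt2$ and $w_2=3/2$. Weak convergence will mean convergence against bounded continuous functions.

**Theorem 2 (thermalization).** *Assume (9). Let $\Phi$ be bounded, $\Gamma=0$ and $0<\varepsilon<1$. Then the trajectory is weakly precompact, and every limit point as $t\to\infty$ is a thermal state*

$$
f_n(z)\propto w_n\,e^{-\beta(|z|^2+n)},\qquad 0<\beta<\infty .
$$

The momentum distribution is a marginal of $F$, so it approaches the family of Gaussians. This proves, for Eq. (3), the mechanism conjectured in Ref. [4]. It also shows that continued heating is unnecessary.

## 4 Stage IIa: multiplication of transverse excitations

Define

$$
h=f_1-\nu F,\qquad D=\Gamma+J+\nu^2+y+\|h\|,\qquad T(a)=\int_{|z|>a}(f_0+f_1).
$$

Both theorems rest on the following statement.

**Proposition.** *Every frozen state has a weak neighbourhood $\mathcal U$ and a functional $\Psi$ such that, along any dephased solution lying in $\mathcal U$ with $2y\le\nu$ and $\nu>0$,*

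$$
c\nu\le\Psi\le C\nu,\qquad \dot\Psi\ge D. \tag{10}
$$

We work under these hypotheses in this section and in Appendices A and B. We write $o(D)$ for a term bounded by a multiple of $D$ that can be made arbitrarily small by shrinking $\mathcal U$. The neighbourhood is always chosen after the other constants.

Our functionals are absolutely continuous in time, and differential inequalities hold almost everywhere. At almost every time, the derivative of a minimum equals that of any branch attaining it.

### 4.1 Elementary estimates

We say that a quantity $R\ge0$ *drives* the gas if there is a functional $\Psi\asymp\nu$ with

$$
\dot\Psi\ge D-CR .
$$

A bound $\dot\Psi\ge cD-CR-o(D)$ suffices, after shrinking $\mathcal U$ and rescaling $\Psi$. The Proposition says that $R=0$ drives the gas.

Appendix A proves the following facts.

- **(E1)** $J_2\ge cy$, and the inequality $2y\le\nu$ is preserved in $\mathcal U$.
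- **(E2)** $|\dot\nu|+|\dot T(a)|+\|\dot F\|\le CD$.
- **(E3)** Two level-0 atoms whose amplitudes sum to at least $2+\zeta$ have a phase-averaged excitation rate of at least $c_\zeta>0$.
- **(E4)** $\|f_1\otimes f_1-\nu^2F\otimes F\|=o(D)$.
- **(E5)** Fix $a>s$. The flux of de-excitations with an incoming atom counted by $T(a)$ is $o(D)$. So is the flux of exchanges between such atoms and level-2 atoms.
- **(E6)** $\nu^2$ drives the gas.

### 4.2 Moving the edge of the distribution

The idea is to keep a score. Each quantum counts one point. An atom earns one point above amplitude $a$ and a second above $2-a$.

A de-excitation spends two points. Its outgoing amplitudes sum to more than 2, so it returns at least two points, and sometimes three. An excitation loses points only if an atom above $2-a$ meets one above $a$. Such meetings are rare if the distribution has a sharp edge at $a$. Collision products accumulate beyond the original edge $s$, however, so we must allow the edge to move.

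Call $a$ *controlled* if $\nu^2\,\mathbf 1[T(a)\le M\nu]$ drives the gas for some $M$. If $a$ is controlled, so is every larger value.

Every $a>1$ is controlled. Indeed, if $T(a)>M\nu$, then (E3) gives $J\ge c(M-1)^2\nu^2$. For large $M$, the term $C\nu^2$ in (E6) is then at most $D/2$.

Let $a_*\le1$ be the infimum of the controlled values. We suppose that $a_*\ge s$ and derive a contradiction. Appendix B proves the following lemma, which supplies the gain in score.

**Lemma.** *If $s\le a_*\le1$, there is $\zeta>0$ with the following property. The flux $G$ of de-excitations whose two outgoing amplitudes exceed $2-a_*+\zeta$ and $a_*+\zeta$, respectively, drives the gas.*

We call these collisions *productive*, and fix $\Psi_G\asymp\nu$ with $\dot\Psi_G\ge D-C_GG$. For $0<\eta<\zeta/2$ put

$$
T_1=T(a_*+\eta),\qquad W=\nu+2y+T_1+T(2-a_*+2\eta).
$$

Let $H\le T_1$ be the mass of level-0 atoms above $2-a_*+2\eta$. We examine each process.

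*Heating and exchange.* Heating increases $W$. Exchange between levels 0 and 1 leaves it unchanged. The other exchanges contribute $o(D)$, by (E5).

*De-excitation.* Apart from a flux $o(D)$, the incoming pair contributes exactly 2 to $W$. A productive collision returns at least 3. A collision returns less than 2 only if its outgoing amplitudes are at most $a_*+\eta$ and $2-a_*+2\eta$. The triangle inequality then gives $2q'\le2+3\eta$. Since $d_i(0)=0$, these collisions have flux at most $\rho(\eta)D$, where $\rho(\eta)\to0$ as $\eta\to0$.

*Excitation.* The outgoing pair contributes at least 2. The incoming pair contributes at most 4, and more than 2 only if one atom is counted by $H$ and the other by $T_1$.

Altogether,

$$
\dot W\ge G-2HT_1-2\rho(\eta)D-o(D).
$$

Fix $\eta$ small. Then $\widetilde W=\Psi_G+C_GW$ satisfies

$$
\widetilde W\asymp\nu+T_1,\qquad \frac{d\widetilde W}{dt}\ge\tfrac34D-2C_GHT_1. \tag{11}
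$$

The value $a_*+\eta$ is controlled. Let $\Psi_1$ and $M_1$ be its functional and constant, and set

$$
\Psi=\min\{\widetilde W,\ \Lambda\Psi_1\}\asymp\nu .
$$

Choose $\Lambda\ge1$ so large that $\Lambda\Psi_1\le\widetilde W$ implies $T_1>M_1\nu$. On that branch, $\dot\Psi\ge D$.

On the other branch, $H\le T_1\le C\nu$, so the loss term in (11) is at most $C\nu^2$. Suppose in addition that $T(a_*-\eta)>M\nu$. Each atom counted by $H$ then has level-0 partners of mass at least $(M-1)\nu$, with amplitude sum above $2+\eta$. By (E3),

$$
J\ge c(M-1)H\nu,\qquad\text{so}\qquad HT_1\le\frac{CJ}{M-1}.
$$

For large $M$, the loss term is now at most $D/4$. In all cases,

$$
\dot\Psi\ge\tfrac12D-C\nu^2\,\mathbf 1[T(a_*-\eta)\le M\nu].
$$

Thus $a_*-\eta$ is controlled, which contradicts the definition of $a_*$.

Some $a<s$ is therefore controlled. For this $a$, the mass $T(a)$ is bounded below near the frozen state, while $\nu$ is arbitrarily small. The indicator vanishes, and (10) follows. ∎

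## 5 Dynamics of the excited fraction

### 5.1 Proof of Theorem 1(a)

Choose $\delta_0$ so that $\nu+y+\|F-\Phi\|\le\delta_0$ implies $f\in\mathcal U$. While this inequality holds, (E1), (E2) and (10) give

$$
\|F(t)-\Phi\|\le C\int_0^tD\le C\Psi(t)\le C\nu(t). \tag{12}
$$

Hence $\nu+y+\|F-\Phi\|\le C_0\nu$. If $\delta_*<\delta_0/C_0$, the solution stays in $\mathcal U$ until $t_\delta$.

The function $Y=\Psi+\sqrt\Gamma$ obeys $\dot Y\ge\Gamma+\nu^2\ge cY^2$. It cannot stay bounded forever, so $t_\delta<\infty$. Integration gives

$$
\frac1{Y(t)}\ge\frac1{Y(t_\delta)}+c(t_\delta-t).
$$

Since $Y(t_\delta)\le C\delta$, this is the first inequality of (6).

Collisions conserve energy, and heating adds at most $\Gamma t$. Therefore

$$
\nu+2y-\varepsilon-\Gamma t\le\int|z|^2(\Phi-F)\le s^2\|F-\Phi\|,
$$

which completes (6). ∎

### 5.2 Proof of Theorem 1(b)

Put $\sigma=s^2$ and $\phi(z)=|z|^2\,\mathbf 1[|z|>s]$, so that $\phi\le|z|^2\le\phi+\sigma$.

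An excitation has an incoming atom of amplitude above 1 and removes longitudinal energy 2. Hence $\Delta\phi\le\sigma-2$. A de-excitation has $\Delta\phi\le2+2\sigma$. With (4),

$$
\frac d{dt}\Big[\int\phi F+(2+2\sigma)y\Big]\le-(1-2\sigma)J+(2+2\sigma)J_1 .
$$

Define

$$
L=\nu+\frac1{1-2\sigma}\Big[\int\phi F+(2+2\sigma)y\Big].
$$

Then $L\ge\nu$ and $L(0)=\varepsilon$. The flux $J$ cancels in the derivative, leaving

$$
\dot L\le\Gamma+\frac{6\sigma}{1-2\sigma}J_1\le\Gamma+\kappa\nu^2\le\Gamma+\kappa L^2. \tag{13}
$$

This gives the integral bound in (7).

By (13) and (10), $L\le\varepsilon+C\int_0^tD\le C\Psi\le C\nu$ up to $t_\delta$. Moreover, $Y=L+\sqrt\Gamma$ obeys $\dot Y\le CY^2$ and $Y(t_\delta)\ge\delta$. Thus $1/Y(t)\le1/\delta+C(t_\delta-t)$, which proves the first inequality of (7). ∎

## 6 Stage IIb: relaxation towards thermal states

We now prove Theorem 2. Appendix C shows that the trajectory is uniformly integrable and weakly precompact, and that each limit point is frozen or thermal.

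The bounds on energy and entropy confine $\beta$ to a compact subset of $(0,\infty)$. Thermal limit points therefore have $\nu$ bounded away from zero. The limit set of a precompact continuous trajectory is connected, so its points are either all thermal or all frozen.

Suppose they are all frozen, so that $\nu,y\to0$. From $\dot\nu\ge-\nu^2$ we obtain $\nu\ge1/(t+1/\varepsilon)$. Hence $\nu>0$ and $\int^\infty\nu\,dt=\infty$.

Uniform integrability prevents $f_0$ from concentrating in a small disc, so $J_2\ge cy$ at late times. (Constants in this section may depend on the trajectory.) Eq. (4) gives

$$
\frac d{dt}(\nu-2y)\ge2cy-\nu^2 . \tag{14}
$$

If $2y>\nu$ held at all late times, the right side would eventually exceed $c\nu/2$, and $\nu-2y$ would diverge. So $2y\le\nu$ at arbitrarily late times, and (14) then preserves this inequality.

Choose a frozen limit point and its neighbourhood $\mathcal U$. Take a late time $t_0$ at which the solution is very close to that point. While it remains in $\mathcal U$, the argument of (12) gives

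$$
\|F(t)-F(t_0)\|\le C\sup_{t'\ge t_0}\nu(t').
$$

The right side tends to zero as $t_0\to\infty$, so for suitable $t_0$ the solution never leaves $\mathcal U$. Then $\Psi$ is positive and nondecreasing forever. This contradicts $\Psi\le C\nu\to0$. ∎

## 7 Relation to experiments

In laboratory units, Eq. (8) predicts an onset time proportional to $(N\omega_\parallel\Gamma)^{-1/2}$ for a heated gas and to $(N\omega_\parallel\varepsilon)^{-1}$ for a seeded one, at fixed $\Phi$ and $\alpha$. Controlled incoherent excitation would test both exponents.

The Bragg peaks of Ref. [4] lie at about $0.4$ of the threshold energy. For $N=40$, $\alpha\approx0.06$ and $q\approx0.6$, Eq. (2) gives $d_1\approx17\ {\rm s^{-1}}$. With $\Gamma=0.0375\ {\rm s^{-1}}$, the scale $(d_1\Gamma)^{-1/2}$ is about $1.2$ s. The simulation of Ref. [4] shows a delay of about 1 s.

This is only an order-of-magnitude comparison. The experimental distribution has tails beyond half of the threshold. Also, such a tube holds only about two quanta at that time, whereas Eq. (3) assumes $N\nu\gg1$.

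Virtual transverse excitations cause three-body relaxation at a rate that does not require a seed [3, 12]. Eq. (8) applies when it is shorter than this relaxation time and the atom-loss time.

## 8 Conclusion

Within Eq. (3), every frozen state is unstable to an arbitrarily small seed of excited atoms. The gas leaves it in a time at most of order $1/(\varepsilon+\sqrt\Gamma)$, and this order is exact below half of the threshold energy. An isolated seeded gas then approaches the thermal states.

Three questions remain open. We have not computed the constant in the upper bound, which may be very large for small $s$. For $1/2\le s^2\le1$ we have not excluded a faster onset. Finally, Theorem 2 does not fix the limiting temperature, because we have not excluded that a vanishing fraction of atoms carries energy to infinite amplitude.

## Appendix A: Estimates near a frozen state

**(E1)** Choose two separated open discs of positive $\Phi$-mass. In $\mathcal U$, both have $f_0$-mass bounded below. Every point is at least a fixed distance from one of them, so (1) gives $J_2\ge cy$. Eq. (14) follows, also for $\Gamma>0$. For $\nu\le c$ its right side is at least $-c(\nu-2y)$, so $\nu-2y$ stays nonnegative.

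**(E2)** Only inelastic collisions change $F$. The mass $T(a)$ changes in addition through exchanges with level 2, whose flux is at most $y$. Now use (4).

**(E3)** Let the amplitudes be $A,\tilde A$, and let the phase difference be $\pi+\vartheta$. Then $2q\ge(A+\tilde A)|\cos(\vartheta/2)|$. On a fixed interval of $\vartheta$ this gives $q\ge1+\zeta/4$, and (1) applies.

**(E4)** Since $\|h\|\le2\nu$, the norm is at most $2\nu\|h\|+\|h\|^2\le4\nu D$.

**(E5)** The $F$-mass beyond $a$ is arbitrarily small in $\mathcal U$. Processes with a level-2 partner have total flux at most $2yT(a)$. For $(1,1)$ pairs, use (E4).

**(E6)** Exchange contributes $\mathcal Xf_1$ to $\dot f_1$, where

$$
(\mathcal Xg)(z)=\int\chi\,[F(z)g(\tilde z)-g(z)F(\tilde z)]\,d\tilde z .
$$

Since $\mathcal XF=0$, we have $\dot h=\mathcal Xh$ up to a term of norm at most $C(\Gamma+J+\nu^2+y)$.

We use Doeblin's splitting $\chi=\chi_0+(\chi-\chi_0)$. Because $\int h=0$, the first part contributes $-\chi_0h$. The second is a Markov generator and cannot increase the $L^1$ norm. Thus

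$$
\frac d{dt}\|h\|\le-\chi_0\|h\|+C(\Gamma+J+\nu^2+y).
$$

For $\theta\le1/8$, the functional $\Psi=\nu-y-\theta\|h\|$ lies between $\nu/4$ and $\nu$. By (4) and (E1), for small fixed $\theta$,

$$
\dot\Psi\ge\tfrac12\Gamma+\tfrac12J+cy-\nu^2-\theta\frac d{dt}\|h\|\ge cD-C\nu^2 .
$$

## Appendix B: Productive collisions

We prove the Lemma of Sec. 4.2.

### B.1 One collision suffices if $a_*>1-s$

The support of $\Phi$ is a union of circles. Their radii accumulate at $s$ from below, because $\Phi$ is a density.

Take $|z|=s$ and a unit vector $v$ with $z\cdot v\ne0$. The line through $z$ along $v$ contains other support points arbitrarily close to $z$. De-excitation of such a pair ends arbitrarily close to $z\pm v$. By continuity and (E4),

$$
\text{flux into any fixed neighbourhoods of }z\pm v\ \ge\ c\nu^2-o(D). \tag{15}
$$

If $a_*>1-s$, then $|z-v|=a_*$ when the angle between $z$ and $v$ has cosine $(1+s^2-a_*^2)/(2s)\in(0,1)$. The strict triangle inequality gives $|z+v|>2-a_*$. A slightly larger angle makes $|z-v|>a_*$ as well. Hence $G\ge c\nu^2-o(D)$ for some $\zeta>0$, and (E6) proves the Lemma.

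### B.2 A ladder of collisions if $a_*\le1-s$

Fix a radius $s_0\in(0,s)$ of the support. Consider two opposite atoms of amplitude $b>\sqrt{1+s_0^2}$. They can create a level-2 atom of amplitude $p=\sqrt{b^2-1}>s_0$. If this atom de-excites on an atom of amplitude $s_0$ and equal phase, the larger outgoing amplitude is

$$
g(b)=\frac{p+s_0}2+\sqrt{1+\frac{(p-s_0)^2}4}.
$$

The two outgoing amplitudes sum to more than 2.

The map $g$ is an increasing bijection from $(\sqrt{1+s_0^2},\infty)$ onto $(1+s_0,\infty)$. It satisfies $g(b)>b$, since

$$
(g-s_0)(g-p)=1=(b+p)(b-p)>(b-s_0)(b-p).
$$

Choose a value slightly above $g^{-1}(2-a_*)$. It is still below $2-a_*$, and the de-excitation it leads to is productive for some $\zeta>0$. Starting from this value, apply $g^{-1}$ until the result is below $1+s$. This takes finitely many steps, because $g$ has no fixed point. We obtain

$$
1<b_0<\dots<b_K<2-a_*,\qquad b_0<1+s,\qquad b_{k+1}=g(b_k).
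$$

Working backwards from $k=K$, continuity gives open amplitude intervals $B_k\ni b_k$ and $P_k\ni\sqrt{b_k^2-1}$ with these properties:

- Two level-0 atoms in $B_k$ create a level-2 atom in $P_k$ at a phase-averaged rate of at least $c$.
- A level-2 atom in $P_k$ creates an atom in $B_{k+1}$ at a rate of at least $c_1\in(0,1)$. For $k=K$, it makes a productive collision at this rate.
- The closures of all $B_k$ lie in $(1,2-a_+)$ for some $a_+\in(a_*,1)$.

Put $T=T(a_+)$. Let $U_k$ be the mass of $f_0+f_1$ in $B_k$, and $y_k$ the mass of $f_2$ in $P_k$.

An atom in $B_k$ can undergo excitation only with a partner above $a_+$. The other losses from $U_k$ are $o(D)$, by (E5). By (E4), the squared level-0 mass in $B_k$ is at least $U_k^2/2-o(D)$. Using (15) with $|z+v|\in B_0$, we find

$$
\begin{aligned}
\dot U_0&\ge c\nu^2-U_0T-o(D), &\qquad \dot y_k&\ge cU_k^2-2y_k-o(D),\\
\dot U_{k+1}&\ge c_1y_k-U_{k+1}T-o(D), & G&\ge c_1y_K .
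\end{aligned}
$$

Define $V_{-1}=\nu$, $V_0=U_0$, and $V_k=U_k+c_1y_{k-1}/2$ for $1\le k\le K$. Then $V_k\le T+\nu$. Since $y^2=o(D)$,

$$
\dot V_k\ge cV_{k-1}^2-V_kT-o(D)\qquad(0\le k\le K), \tag{16}
$$

$$
\tfrac12c_1\dot y_K\ge cV_K^2-G-o(D). \tag{17}
$$

### B.3 Climbing the ladder

We claim that if $V_{k-1}^2\mathbf 1[T\le M\nu]$ drives the gas, then so does $V_k^2\mathbf 1[T\le2M\nu]$. For small $\theta>0$ consider

$$
\Theta=\min\{V_k,\ \theta(2M\nu-T)_+\},\qquad0\le\Theta\le2\theta M\nu .
$$

There are three cases.

1. If $T\ge2M\nu$, then $\Theta=0$, and $\dot\Theta=0$ almost everywhere on this set of times.
2. If $T<2M\nu$ and $\Theta=V_k$, then $V_kT\le4\theta M^2\nu^2$. Eq. (16) gives $\dot\Theta\ge cV_{k-1}^2-C\theta D-o(D)$.
3. If $T<2M\nu$ and $\Theta<V_k$, then (E2) gives $\dot\Theta\ge-C\theta D$. If also $T\le M\nu$, then $V_k\ge\theta M\nu$, so $V_{k-1}^2\le C\theta^{-2}V_k^2$.

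With constants independent of $\theta$, these combine to

$$
\dot\Theta\ge cV_{k-1}^2\mathbf 1[T\le M\nu]-C\theta^{-2}V_k^2\mathbf 1[T\le2M\nu]-C\theta D-o(D).
$$

Add to the given functional a multiple of $\Theta$ that cancels its negative term. This multiple is independent of $\theta$. Choosing $\theta$ small proves the claim.

The value $a_+>a_*$ is controlled, which starts the induction at $V_{-1}=\nu$. After $K+1$ steps, $V_K^2$ drives the gas. Finally, add a multiple of $y_K\in[0,\nu]$ to its functional and use (17). Then $G$ drives the gas. ∎

## Appendix C: Entropy and limit points

**Entropy.** We follow the standard treatment of bounded collision kernels [13]. The map $r\mapsto r'=rq'/q$ preserves area. Under (9), each process therefore pairs with its inverse. Call their flux densities $j_\pm$. For $\mathcal H=\sum_n\int f_n\ln(f_n/w_n)$, Eq. (3) gives

$$
\mathcal H(t)+\int_0^t\sum\int(j_+-j_-)\ln\frac{j_+}{j_-}\le\mathcal H(0). \tag{18}
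$$

To justify the logarithmic test function, first add a small Gaussian to each initial density and renormalize. Bounded loss rates preserve a Gaussian lower bound on finite time intervals. The gain terms are at most $C\|f\|_\infty$, because changing to the partner's incoming position has Jacobian $4qq'/(q+q')^2\le1$. Hence $|\ln f_n|\le C_t(1+|z|^2)$, and (18) holds with equality. Continuity in the initial data and lower semicontinuity then remove the Gaussian.

Bounded energy and (18) give tightness, uniform integrability and a lower bound on $\mathcal H$. The trajectory is thus precompact even in the weak topology of $L^1$.

Let $I=\sum\int|j_+-j_-|$. The inequality $(x-x')\ln(x/x')\ge2(x-x')^2/(x+x')$ and Cauchy–Schwarz give $\int_0^\infty I^2dt<\infty$. Since $I$ is Lipschitz in time, $I\to0$. Weak $L^1$ convergence of $f$ implies that of $f\otimes f$, and hence of $j_\pm$. Every limit point therefore has $j_+=j_-$.

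**Classification.** Balance of exchange gives $f_n=p_nF$ with constants $p_n$. Balance of the inelastic processes gives, almost everywhere,

$$
p_0^2F(Z+r')F(Z-r')=\frac{p_1^2}{w_1^2}F(Z+r)F(Z-r)=\frac{p_0p_2}{w_2}F(Z+r)F(Z-r). \tag{19}
$$

If $p_0=0$, then $p_2=1$. This is impossible, since the energy is at most $s^2+\varepsilon<2$. Put $\lambda=p_1^2/(w_1p_0)^2=p_2/(w_2p_0)$.

If $\lambda=0$, there are no excited atoms and almost no pairs with $q>1$. Rotation invariance confines $F$ to the unit disc, so the state is frozen.

Let $\lambda>0$. Take the square root of the first equality in (19). Hold $z=Z+r$ fixed and integrate $Z-r$ over a disc of positive mass away from $z$. Both outgoing positions are diffeomorphic functions of the integration variable and depend smoothly on $z$. Since $\sqrt F\in L^2$, the integral of the outgoing product is continuous in $z$. Thus $F$ has a continuous version, and (19) holds for all $r\ne0$.

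Letting $r\to0$ along a unit vector $v$ gives

$$
F(z+v)F(z-v)=\lambda F(z)^2 .
$$

Positivity spreads by unit steps, so $F>0$ everywhere. Write $\ln F=\frac12E\ln\lambda+\psi(E)$ with $E=|z|^2$. Then

$$
\psi(E+1+x)+\psi(E+1-x)=2\psi(E),\qquad|x|\le2\sqrt E .
$$

Setting $x=0$ shows that $\psi$ has period 1. Choosing $E\ge1$ at a maximum of $\psi$ shows that it is constant. Integrability forces $\lambda=e^{-2\beta}$ with $\beta>0$, and therefore $f_n\propto w_ne^{-\beta(|z|^2+n)}$. ∎
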